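\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of automatic continuity for the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary and self-contained proof of Tsankov's theorem that the unitary and orthogonal groups of a separable, infinite-dimensional Hilbert space have the automatic continuity property.
\end{abstract}

\maketitle

\section{Introduction}
For some large topological groups, the multiplication alone determines the topology. A strong form of this phenomenon is the \emph{automatic continuity property}: a topological group has it if all of its homomorphisms into separable topological groups are continuous. Kechris--Rosendal~\cite{KR} established the property for Polish groups with ample generics, and Rosendal--Solecki~\cite{RS} introduced the Steinhaus property, through which it is now usually verified. The surveys \cite{Ros, RSu} describe the subject and its applications.

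The purpose of this note is to give a simple proof of the following result.
\begin{theorem}[Tsankov~\cite{Ts}] \label{th:main}
Let $H$ be a separable, infinite-dimensional Hilbert space, complex or real, and give its unitary or orthogonal group $G$ the strong operator topology. Then any homomorphism from $G$ into a separable topological group is continuous.
\end{theorem}

The proof in \cite{Ts} rests on the theory of ample topometric generics of Ben~Yaacov--Berenstein--Melleray~\cite{BBM}. It also uses the Steinhaus property for $S_\infty$ \cite{KR} and for $\mathrm{Aut}(X,\mu)$ \cite{KT, BBM}, the Gaussian construction, the spectral theorem, and the Halmos--Kakutani theorem on products of symmetries~\cite{HK}. Sabok~\cite{Sa} found a second proof, which passes to countable substructures of $H$ whose automorphism groups have ample generics. His method was simplified by Malicki~\cite{Ma} and reworked by Rosendal--Suarez~\cite{RSu}, and it also applies to the Urysohn space and the measure algebra.

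The proof below is specific to Hilbert space, but it needs none of these tools. It quotes nothing beyond the basic geometry of Hilbert space, does not use the Baire category theorem, and is the same over both fields. Given a symmetric set $W$, countably many translates of which cover $G$, we first find a subspace $A$ of infinite dimension and codimension whose pointwise stabilizer $G_A$ lies in $W^8$. The pigeonhole principle then gives $g \in W^2$ such that $A \cap gA = \{0\}$ and $gA$ is orthogonal to $A$ up to finitely many dimensions. Finally, an explicit formula shows that $(G_A\, g)^4\, G_A$ is a neighborhood of the identity.

This outline is modeled on the proof of the small index property for $S_\infty$ by Dixon--Neumann--Thomas~\cite{DNT} (see Evans~\cite{Ev} for general linear groups), with a one-parameter group in place of their almost disjoint family. The first step is known: with $24$ instead of $8$, it is a lemma of \cite{Ts}, and Ricard--Rosendal~\cite{RR} have a close relative of it. We reprove it by the diagonal argument used in \cite{DNT, RS, RR, Ts} and the commutator trick of Anderson~\cite{An}. The idea of obtaining a neighborhood of the identity from a stabilizer and one of its conjugates occurs in \cite{Ma}, for stabilizers of finite tuples. What appears to be new is that this can be done directly with the stabilizer of an infinite-dimensional subspace (Lemmas~\ref{l:move} and~\ref{l:path}), and this is what makes generics unnecessary.

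\begin{remark*}
The argument gives the Steinhaus property with exponent $48$, compared with $506$ in \cite{Ts} and $36$ in \cite{Ma}. We have not tried to minimize the exponent.
\end{remark*}

\section{Proofs}
The scalars are real or complex throughout, and $\ell^2$ and $L^2(\R)$ are taken over the same field as $H$. For a Hilbert space $K$, we write $U(K)$ for its group of surjective linear isometries, so that $G = U(H)$.

Call $W \sub G$ \emph{countably syndetic} if $G = \bigcup_{n \geq 1} s_n W$ for some $s_n \in G$. We prove the following statement, the Steinhaus property for $G$, and deduce Theorem~\ref{th:main} from it at the end.
\begin{theorem} \label{th:Steinhaus}
For every countably syndetic $W \sub G$ with $W = W^{-1}$, the set $W^{48}$ is a neighborhood of the identity in the strong operator topology.
\end{theorem}

Fix such $W$ and $s_n$. We will use the following observation twice:
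\begin{equation} \label{eq:flow}
\text{if $t \mapsto g_t$ is a homomorphism $\R \to G$, then $g_t \in W^2$ for some $t > 0$.}
\end{equation}
Indeed, since $\R$ is uncountable, there are $r < r'$ such that $g_r$ and $g_{r'}$ lie in the same set $s_nW$, and then $g_{r'-r} = g_r^{-1} g_{r'} \in W^2$.

For a bounded operator $x \colon \ell^2 \to H$, let $x^\perp$ denote the orthogonal complement of its range. We call $x$ an \emph{embedding} if it is an isometry (that is, $x^*x = 1$) and $x^\perp$ is infinite-dimensional. The group $G$ acts on embeddings by composition. The stabilizer $G_x$ of $x$ is the copy of $U(x^\perp)$ consisting of the elements of $G$ that are the identity on $\ran x$.

\begin{lemma} \label{l:stab}
There is an embedding $a$ with $G_a \sub W^8$.
\end{lemma}
\begin{proof}
Write $H = \bigoplus_{n \geq 1} K_n$ with all $K_n$ infinite-dimensional. For some $n$, every element of $U(K_n)$ extends to an element of $s_nW$. For otherwise we could pick, for each $n$, some $u_n \in U(K_n)$ with no such extension, and $\bigoplus_n u_n$ would lie in none of the sets $s_nW$. Fix such an $n$ and put $K = K_n$. If $w_0, w_1 \in s_nW$ extend $1$ and $v \in U(K)$ respectively, then $w_0^{-1}w_1$ extends $v$. So every element of $U(K)$ extends to an element of $W^2$.

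Identify $K$ with $L^2(\R)$, and let $h_t \in G$ act on $K$ as translation by $t$ and on $K^\perp$ as the identity. By \eqref{eq:flow}, there is $t > 0$ with $h = h_t \in W^2$. Put $L = L^2([0,t])$, so that $K = \bigoplus_{k \in \Z} h^kL$. Given $u \in U(L)$, the previous paragraph provides $w \in W^2$ that acts on $h^kL$ as $h^k u h^{-k}$ when $k \geq 0$ and as the identity when $k < 0$. The operator $hwh^{-1}$ is the identity on $L$ and agrees with $w$ on $h^kL$ for all $k \neq 0$. It also agrees with $w$ on $K^\perp$, since $w$ preserves $K^\perp$ and $h$ is the identity there. Hence
\[
u \oplus 1_{L^\perp} = w\,(hwh^{-1})^{-1} \in W^8.
\]
Any embedding $a$ with range $L^\perp$ is therefore as required.
\end{proof}

Fix such an embedding $a$. We next move it to a position that is almost orthogonal to the original one.

\begin{lemma} \label{l:move}
There is $g \in W^2$ such that $a^\perp \cap (ga)^\perp$ is infinite-dimensional and $C = a^*ga$ is a diagonal operator of finite rank with entries in $[0,1)$.
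\end{lemma}
\begin{proof}
Let $(e_n)_{n \geq 1}$ be the standard basis of $\ell^2$. In $\bigoplus_{n \geq 1} L^2(\R)$, let $f_n$ be the indicator function of $[0,1]$ in the $n$th summand. Both $(ae_n)$ and $(f_n)$ are orthonormal sequences with infinite-dimensional orthogonal complement, so we may identify $H$ with $\bigoplus_{n \geq 1} L^2(\R)$ in such a way that $ae_n = f_n$. Let $g_t \in G$ translate the $n$th summand to the right by $nt$, for every $n$. By \eqref{eq:flow}, there is $t > 0$ with $g = g_t \in W^2$. The matrix of $C$ is
\[
\langle gf_n, f_m \rangle = \delta_{mn} \max(1 - nt,\, 0),
\]
which has the required form. Every function supported in $(-\infty, 0]$, in any summand, belongs to $a^\perp \cap (ga)^\perp$.
\end{proof}

Fix these $g$ and $C$, and let $S$ be the invertible diagonal operator $(1 - C^2)^{1/2}$. Say that two embeddings $x$ and $y$ are \emph{neighbors}, and write $x \sim y$, if
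\[
x^*y = C \quad \text{and} \quad \dim (x^\perp \cap y^\perp) = \infty.
\]
This relation is $G$-invariant, it is symmetric because $C^* = C$, and $a \sim ga$.

\begin{lemma} \label{l:neighbors}
The neighbors of an embedding $x$ are exactly the operators $xC + \xi S$, where $\xi \colon \ell^2 \to H$ is an isometry with $x^*\xi = 0$ and $\dim(x^\perp \cap \xi^\perp) = \infty$. The group $G_x$ acts transitively on them.
\end{lemma}
\begin{proof}
Any bounded $y \colon \ell^2 \to H$ can be written as $y = xC + \xi S$, with $\xi = (y - xC)S^{-1}$, and then $x^\perp \cap y^\perp = x^\perp \cap \xi^\perp$. As $x^*y = C + x^*\xi S$, we have $x^*y = C$ if and only if $x^*\xi = 0$. In that case $y^*y = C^2 + S\xi^*\xi S$, so $y$ is an isometry if and only if $\xi$ is. This proves the first assertion.

If $\xi$ and $\xi'$ are as in the statement, their ranges are subspaces of $x^\perp$ of infinite codimension in $x^\perp$. Thus there is $v \in G_x$ with $v\xi = \xi'$, and $v(xC + \xi S) = xC + \xi' S$.
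\end{proof}

The next lemma is the heart of the argument. The operator $\theta$ in its proof is the usual dilation of a contraction to an isometry, as in Halmos~\cite{Ha}.

\begin{lemma} \label{l:path}
There is an open neighborhood $V$ of the identity in $G$ such that for every $u \in V$, there are embeddings $x, y, z$ with $a \sim x \sim z \sim y \sim ua$.
\end{lemma}
\begin{proof}
For $u \in G$, define a finite rank operator on $\ell^2$ by
\[
T_u = S^{-1} \bigl( C - (uaC)^* aC^2 \bigr) S^{-1}.
\]
Since $aC$ has finite rank, the map $u \mapsto uaC$ is continuous from the strong operator topology to the norm topology, and hence so is $u \mapsto T_u$. Moreover, $T_1 = S^{-1}(C - C^3)S^{-1} = C$ has norm less than $1$. Therefore
\[
V = \{ u \in G : \|T_u\| < 1 \}
\]
is an open neighborhood of the identity.

Let $u \in V$, and write $T = T_u$ and $b = ua$. Let $F$ be the finite-dimensional space $\ran(aC) + \ran(bC)$. Choose an orthonormal sequence in $F^\perp$ whose terms lie alternately in $a^\perp$ and in $b^\perp$. This is possible because each term has to satisfy only finitely many orthogonality conditions in an infinite-dimensional space. Splitting the sequence into five subsequences, we obtain infinite-dimensional closed subspaces
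\[
M_0, M_1 \sub a^\perp, \qquad N_0, N_1, N_2 \sub b^\perp,
\]
which are orthogonal to each other and to $F$. Let $\xi, \eta, \zeta$ be isometries from $\ell^2$ onto $M_1, N_1, N_2$, respectively, and put
\begin{align*}
x &= aC + \xi S, & y &= bC + \eta S, \\
\theta &= \eta T + \zeta (1 - T^*T)^{1/2}, & z &= xC + \theta S.
\end{align*}

We have $a^*\xi = 0$ and $M_0 \sub a^\perp \cap \xi^\perp$, so $a \sim x$ by Lemma~\ref{l:neighbors}. Likewise, $b^*\eta = 0$ and $N_0 \sub b^\perp \cap \eta^\perp$, so $b \sim y$. Next, note that
\[
\ran x \sub F \oplus M_1, \qquad \ran y \sub F \oplus N_1, \qquad \ran \theta \sub N_1 \oplus N_2.
\]
Thus $x^*\theta = 0$, and $M_0$ is orthogonal to the ranges of $x$, $y$, $\theta$ and $z$. As $\theta^*\theta = T^*T + (1 - T^*T) = 1$, Lemma~\ref{l:neighbors} gives $x \sim z$. Finally, the orthogonality of $F, M_1, N_1, N_2$ yields $y^*x = (bC)^*aC$ and $y^*\theta = ST$. By the definition of $T$,
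\[
y^*z = (bC)^*aC^2 + STS = C.
\]
Since $M_0 \sub y^\perp \cap z^\perp$, we conclude that $y \sim z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Steinhaus}]
By Lemma~\ref{l:neighbors}, the set of neighbors of $a$ is $G_a\, ga$. So for any $v \in G$, the set of neighbors of $va$ is $v\,G_a\, ga$. Let $u \in V$. Following the four steps of the path given by Lemma~\ref{l:path}, we find $v \in (G_a\, g)^4$ with $ua = va$. Then $v^{-1}u \in G_a$, and hence
\[
V \sub (G_a\, g)^4\, G_a \sub (W^8 W^2)^4\, W^8 = W^{48}. \qedhere
\]
\end{proof}

The remaining deduction is that of \cite[Proposition~2]{RS}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\phi \colon G \to G'$ be a homomorphism into a topological group with a countable dense subset $D$, and let $O$ be a neighborhood of the identity in $G'$. Choose an open neighborhood of the identity $P = P^{-1}$ with $P^{96} \sub O$, and consider the symmetric set $W = \phi^{-1}(P^2)$. The sets $\phi^{-1}(dP)$, $d \in D$, cover $G$, and if $s \in \phi^{-1}(dP)$, then $\phi^{-1}(dP) \sub sW$. Hence $W$ is countably syndetic. By Theorem~\ref{th:Steinhaus}, $W^{48}$ is a neighborhood of the identity, and $\phi(W^{48}) \sub P^{96} \sub O$. So $\phi$ is continuous at the identity, and therefore everywhere.
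\end{proof}

\end{document}
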